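# The domination number of graphs of diameter two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the largest domination number of an $n$-vertex graph of diameter two is $(1+o(1))\sqrt{(n\log n)/2}$, and that the same formula holds for total and connected domination. This closes the gap in the leading constant left by Desormeaux, Haynes, Henning and Yeo and by Dubickas. The extremal graphs can be triangle-free and 3-colorable, which answers a question of Mertzios and Spirakis. We also determine the asymptotic maximum for $d$-regular graphs whenever $\sqrt{n\log\log n}\ll d\ll n$.

The main obstacle is that, at the optimal density, many pairs of random neighborhoods are disjoint. We repair all of these pairs, and show by sequential exposure that the repairs create no small dominating set.

## 1 Introduction

How many vertices may be needed to dominate a graph in which any two vertices are at distance at most two? The order of magnitude is known, but the leading constant has remained open, in part because the binomial random graph is not extremal. In this paper we determine that constant.

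A set $S$ of vertices of a graph $G$ is *dominating* if every vertex outside $S$ has a neighbor in $S$. It is *total dominating* if every vertex of $G$ has a neighbor in $S$. We write $\gamma(G)$, $\gamma_t(G)$ and $\gamma_c(G)$ for the smallest size of a dominating set, a total dominating set, and a dominating set that induces a connected subgraph. For connected graphs with at least two vertices,
$$\gamma(G)\le\gamma_t(G)\le\max\{\gamma_c(G),2\}.\tag{1}$$

A graph of diameter two with minimum degree $\delta$ has two natural dominating sets. One is the neighborhood of a vertex of degree $\delta$. The other comes from a random choice and has size about $(n/\delta)\log\delta$. Comparing the two gives $\gamma(G)=O(\sqrt{n\log n})$. Desormeaux, Haynes, Henning and Yeo [8] proved that $\gamma_t(G)\le 1+\sqrt{n\log n}$, and gave examples with $\gamma_t(G)>\frac14\sqrt{n\log n}$. Dubickas [9] improved both constants, showing that the maximum over $n$-vertex graphs of diameter two satisfies
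$$\Bigl(\sqrt{3/8}-o(1)\Bigr)\sqrt{n\log n}\ \le\ \max_G\gamma_t(G)\ \le\ \Bigl(\sqrt{1/2}+o(1)\Bigr)\sqrt{n\log n}.\tag{2}$$

Mertzios and Spirakis [13] used small dominating sets to decide 3-colorability of graphs of diameter two; faster algorithms were later found by other methods [7, 14]. Their reduction rules lead to *irreducible* graphs, which have no induced $K_4$ minus an edge and no distinct vertices $u,v$ with $N(u)\subseteq N(v)$. They constructed irreducible 3-colorable graphs of diameter two in which $\delta$ and $\gamma$ both have order $\sqrt n$, and asked whether both can have order $\sqrt{n\log n}$.

### 1.1 Main results

Our first theorem shows that the upper bound in (2) is the truth. It is attained already by the smallest of the three parameters, and within a restricted class of graphs. All logarithms are natural.

**Theorem 1.1** (Main result: the sharp constant). *The maximum of $\gamma(G)$ over all $n$-vertex graphs $G$ of diameter two is*
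$$(1+o(1))\sqrt{\frac{n\log n}{2}}.$$
*The same holds for $\gamma_t$ and $\gamma_c$. All three statements remain true if $G$ is required to be triangle-free and 3-colorable.*

The new part of Theorem 1.1 is the lower bound. Its construction also answers the question from [13] affirmatively, with the best possible constant for $\gamma$.

**Corollary 1.2** (Irreducible graphs). *For infinitely many $n$ there is an irreducible, triangle-free, 3-colorable $n$-vertex graph of diameter two whose minimum degree and domination number are both $(1+o(1))\sqrt{(n\log n)/2}$.*

The graphs behind Theorem 1.1 have many vertices of linear degree. Our second theorem shows that such vertices are not needed. It also shows that the smaller of the two natural upper bounds is sharp for a wide range of degrees.

**Theorem 1.3** (Regular graphs). *Suppose that $d=d(n)$ satisfies $\sqrt{n\log\log n}\ll d\ll n$ and that $nd$ is even. Then the maximum of $\gamma(G)$ over all $d$-regular $n$-vertex graphs $G$ of diameter two is*
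$$(1+o(1))\min\Bigl\{d,\ \frac{n\log d}{d}\Bigr\}.$$
*The same holds for $\gamma_t$ and $\gamma_c$.*

For $d\gg\sqrt{n\log n}$ this is the familiar behavior of random graphs. The interest lies in smaller degrees, where random graphs do not have diameter two. The two terms of the minimum agree asymptotically at $d=\sqrt{(n\log n)/2}$. Below that degree, Theorem 1.3 gives regular graphs in which *every* neighborhood is an asymptotically smallest dominating set.

### 1.2 Proof difficulties and strategy

A *cover* of a family $\mathcal A$ of sets is a set that meets all its members, and $\tau(\mathcal A)$ is the smallest size of a cover. The closed neighborhoods in a graph of diameter two pairwise intersect, and their covers are the dominating sets. So we need an intersecting family of about $n$ sets on $n$ points with large cover number.

The following heuristic shows why independent random sets are not enough. Take $n$ random sets of size $d=n^{1/2+o(1)}$, and put $\lambda=d^2/n$. Their cover number is about $(n\log n)/(2d)$, and two of them are disjoint with probability about $e^{-\lambda}$. To have no disjoint pairs we need $\lambda\ge 2\log n$, which gives the constant $\sqrt{1/8}$. Deleting a set from each disjoint pair allows $\lambda\approx\log n$, which gives the constant $1/2$. Theorem 1.1 requires $\lambda\approx\frac12\log n$, and then each set is disjoint from about $\sqrt n$ others.

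The useful observation is that $\sqrt n$ is still small compared with $d$. We can therefore afford to add a point for every disjoint pair. The proof has three steps.

1. Give each random set some reserved points, called *anchors*. A later set that misses it receives one of these anchors.
2. Show that a fixed small set $S$ is very unlikely to cover the repaired family. The dangerous case is a random set lying mostly inside $S$, since the sets that avoid $S$ are then much more likely to need one of its anchors. Small pairwise intersections ensure that there are only boundedly many such sets.
3. Turn the family into a graph. We use only $o(n)$ sets, which does not affect the leading constant. This leaves enough freedom to make the graph triangle-free or regular.

Intersecting families with large cover number go back to Erdős and Lovász [10]. The version with a bounded number of points was introduced by Alon, Bucić, Christoph and Krivelevich [2], and studied further by Bucić, Jain and Sivashankar [5]. Manas [12] found the order of magnitude of the largest cover number for given numbers of sets and points, using, among other constructions, independent random sets. We need the leading constant, together with control over degrees and intersections. The union bound over potential covers is standard; see Alon [1].

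### 1.3 Organization of the paper

Section 1.4 states our result on intersecting families and deduces Theorem 1.1 and Corollary 1.2. That result is proved in Section 2, and Section 3 treats regular graphs. Routine concentration estimates are postponed to Section 4, and the upper bounds to Section 5. Section 6 lists some open problems.

### 1.4 Main technical result: proofs of Theorem 1.1 and Corollary 1.2

Fix $0<\varepsilon<1/100$, and set $C:=100/\varepsilon$. Given integers $N$ and $d$ with
$$C\sqrt{N\log\log N}\le d\le N/C,\tag{3}$$
define
$$L:=\log N,\qquad \lambda:=d^2/N,\qquad \mu:=\min\{\lambda,\log d\},$$
$$M:=e^{(1-10\varepsilon)\mu},\qquad m:=\lfloor MN/d\rfloor,\qquad D:=de^{-2\varepsilon\mu}.$$
Asymptotic notation refers to $N\to\infty$ with $\varepsilon$ fixed, uniformly in $d$.

For large $N$, assumption (3) gives $\lambda\ge C^2\log L$ and $\log d\ge L/2$. Hence $e^{\varepsilon\mu}\ge L^4$. Since also $e^\mu\le d$, we have
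$$L^4\le M\le de^{-10\varepsilon\mu},\qquad \frac{MN}{2d}\le m=o(N),\qquad d^{1-2\varepsilon}\le D=o(d).\tag{4}$$

**Theorem 1.4** (Main technical result). *Let $N$ be sufficiently large and let $d$ satisfy (3). Then there are a set $X\subseteq[N]$ and a family $\mathcal A=(A_1,\dots,A_m)$ of $d$-element subsets of $[N]$ with the following properties, where $K_j:=A_j\cap X$.*

*(i) Any two sets $A_i,A_j$ intersect, and $\tau(\mathcal A)\ge(1-15\varepsilon)\mu N/d$.*

*(ii) Every point lies in at most $D$ of the sets, and every point of $X$ lies in at most $2M$ of them.*

*(iii) We have $|K_j|\ge(1-4\varepsilon)d$ for all $j$. If $\lambda\le L^2$, then $|K_i\cap K_j|\le L^3$ for all $i\ne j$.*

Note that $\mu N/d=\min\{d,(N\log d)/d\}$. We pass from covers to dominating sets by the following observation.

**Lemma 1.5.** *Suppose that a graph $G$ has vertices $u_1,\dots,u_m$ with $\emptyset\ne N(u_j)\subseteq A_j$ for all $j$. Then $\gamma(G)\ge\tau(\mathcal A)$.*

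*Proof.* In a dominating set, replace each $u_j$ that occurs by a point of $A_j$. The resulting set meets every $A_j$ and is no larger. ∎

*Proof of Theorem 1.1.* The upper bounds are Lemma 5.1. By (1), it remains to construct triangle-free 3-colorable graphs of diameter two with large $\gamma$.

Fix $\varepsilon$ as above. Apply Theorem 1.4 with $N:=\lceil(1-\varepsilon)n\rceil$ and $d:=\lceil\sqrt{NL/2}\,\rceil$. Here $L/2\le\mu\le\lambda\le L$. So for large $n$ we have $D\le dN^{-\varepsilon}$ and
$$(1-17\varepsilon)\sqrt{(n\log n)/2}\le\tau(\mathcal A)\le d\le\sqrt{(n\log n)/2}.\tag{5}$$

By (4) we have $n-m\ge N$, so we can take a set $B\supseteq[N]$ of size $n-m$. Choose a partition $B=B_1\cup B_2$ in which each part has at least $n/3$ elements and contains at least $d/3$ points of every $K_j$. A uniformly random partition has these properties with probability tending to one, by (iii) and Chernoff's inequality.

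Define a graph $G$ on $B\cup\{u_1,\dots,u_m\}$, where the $u_j$ are new vertices, as follows:

- $u_j$ is adjacent exactly to the points of $A_j$;
- $x\in B_1$ and $y\in B_2$ are adjacent if and only if no set $A_j$ contains both;
- there are no other edges.

The sets $B_1$, $B_2$ and $\{u_1,\dots,u_m\}$ are independent, so $G$ is 3-colorable. A triangle would consist of some $u_j$ and two adjacent points of $A_j$. No such points exist, so $G$ is triangle-free.

To check the diameter, let $Z(x)$ be the union of the sets $A_i$ that contain $x\in B$. Then $x$ is adjacent to every vertex of the opposite part outside $Z(x)$. By (ii) and (iii),
$$|Z(x)|\le Dd=o(n),\qquad |Z(x)\cap K_j|\le DL^3=o(d)\quad\text{if }x\notin A_j.\tag{6}$$
There are four kinds of non-adjacent pairs, and each has a common neighbor.

- Two vertices $u_i,u_j$ have a common neighbor by (i).
- Non-adjacent vertices $x\in B_1$ and $y\in B_2$ lie in a common set $A_j$, so both are adjacent to $u_j$.
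- Two vertices $x,x'$ in the same part are adjacent to every vertex of the other part outside $Z(x)\cup Z(x')$. Such a vertex exists by (6).
- If $x\in B\setminus A_j$, then $K_j$ has at least $d/3$ points in the part opposite to $x$. By (6) one of them lies outside $Z(x)$, and it is adjacent to both $x$ and $u_j$.

Thus $G$ has diameter two, and $\gamma(G)\ge\tau(\mathcal A)$ by Lemma 1.5. Since $\varepsilon$ can be arbitrarily small, (5) completes the proof. ∎

*Proof of Corollary 1.2.* Start with the graph $G$ just constructed. From each class of vertices with the same neighborhood, keep exactly one vertex. The resulting graph $G'$ is triangle-free, is 3-colorable, has diameter two, and has no two vertices with the same neighborhood.

Suppose that $N(u)\subseteq N(v)$ in $G'$ for some $u\ne v$. Then $u$ and $v$ are non-adjacent, and there is $w\in N(v)\setminus N(u)$. The vertices $u$ and $w$ have a common neighbor $z$, and $v,w,z$ form a triangle. This contradiction shows that $G'$ is irreducible.

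All the vertices $u_j$ were kept. Indeed, the sets $A_j$ are distinct by (iii), and each meets both $B_1$ and $B_2$, whereas no vertex of $B$ has neighbors in both parts. Hence Lemma 1.5 gives
$$\tau(\mathcal A)\le\gamma(G')\le\delta(G')\le d.$$
By (5) and Lemma 5.1, the order of $G'$ lies between $(1-O(\varepsilon))n$ and $n$. The result follows by letting $\varepsilon$ tend to zero slowly. ∎

## 2 Proof of main technical result: Theorem 1.4

Throughout this section $N$ is sufficiently large. We write *whp* for "with probability tending to one". Set
$$k:=\lfloor(1-15\varepsilon)\mu N/d\rfloor.$$
Using $\mu\le\lambda$, $\mu\le L$ and (4), we have
$$k\le(1-15\varepsilon)d,\qquad k\le LN/d,\qquad k\le m/2.\tag{7}$$

### 2.1 Combinatorial part: making the sets intersect

Let $t:=\lfloor\varepsilon N/m\rfloor$. By (4),
$$\frac{\varepsilon N}{2m}\le t\le\varepsilon d.\tag{8}$$
Choose $mt$ distinct points $a_{j,c}\in[N]$, for $j\in[m]$ and $c\in[t]$. We call $a_{j,1},\dots,a_{j,t}$ the *anchors of $j$*. Let $X$ be the set of all other points, so that $(1-\varepsilon)N\le|X|\le N$. Put
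$$p:=\frac{(1-3\varepsilon)d}{|X|},\qquad p^+:=\frac{(1+\varepsilon)d}{|X|}.$$
Since $d/N\le\varepsilon/100$, we have
$$p\ge(1-3\varepsilon)d/N,\qquad p^+\le(1+3\varepsilon)d/N,\qquad 1-p^+\ge e^{-(1+4\varepsilon)d/N}.\tag{9}$$

We make our random choices in $m$ independent rounds. In round $j$, choose independent uniform variables $\xi_{j,x}\in[0,1]$ for $x\in X$, and an independent uniform index $c_j\in[t]$. Define
$$R_j:=\{x\in X:\xi_{j,x}\le p\},\qquad R_j^+:=\{x\in X:\xi_{j,x}\le p^+\},$$
$$P_j:=\{a_{j,c}:c\in[t]\}\ \cup\ \{a_{i,c_j}:\ i<j,\ R_i\cap R_j=\emptyset\}.$$

The sets $R_j\cup P_j$ always pairwise intersect: if $i<j$ and $R_i\cap R_j=\emptyset$, then $a_{i,c_j}\in P_i\cap P_j$. The larger sets $R_j^+$ will be used to adjust all sizes to exactly $d$. The following routine estimates are proved in Section 4.1.

**Lemma 2.1.** *Whp the following hold.*

*(a) For all $j$, we have $(1-4\varepsilon)d\le|R_j|\le(1-2\varepsilon)d$ and $|R_j^+|\ge d$.*

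*(b) If $\lambda\le L^2$, then $|R_i^+\cap R_j^+|\le L^3$ for all $i\ne j$.*

*(c) Every point of $X$ lies in at most $2M$ of the sets $R_j^+$.*

*(d) Every $R_j$ is disjoint from at most $D-1$ of the other sets $R_i$.*

### 2.2 Probabilistic part: there is no small cover

Say that the first $j$ rounds are *good* if (a) and (b) hold for all indices up to $j$. The next lemma is the core of the proof. It says that the repairs cost at most a factor of two in the probability of avoiding a given set.

**Lemma 2.2.** *Let $S\subseteq[N]$ have size $k$ and contain no anchor of $j$. Condition on any good outcome of the first $j-1$ rounds. Then*
$$\mathbb P\bigl(S\cap(R_j^+\cup P_j)=\emptyset\bigr)\ge\tfrac12e^{-(1-11\varepsilon)\mu}.$$

*Proof.* By (9),
$$\mathbb P(S\cap R_j^+=\emptyset)\ge(1-p^+)^k\ge e^{-(1+4\varepsilon)(1-15\varepsilon)\mu}\ge e^{-(1-11\varepsilon)\mu}.$$
Condition further on $S\cap R_j^+=\emptyset$. The points of $X\setminus S$ still belong to $R_j$ independently with probability $p$, and $c_j$ is still uniform and independent of $R_j$. Writing $s_i$ for the number of anchors of $i$ in $S$, we obtain
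$$\mathbb E|S\cap P_j|=\sum_{i<j}\frac{s_i}{t}\,(1-p)^{|R_i\setminus S|}.\tag{10}$$
By Markov's inequality it suffices to show that this is $o(1)$. Call an index $i<j$ *heavy* if $|R_i\cap S|>\varepsilon d$, and *light* otherwise.

**Light indices.** By (a), a light index has $|R_i\setminus S|\ge(1-5\varepsilon)d$. By (9) and $\mu\le\lambda$, it follows that $(1-p)^{|R_i\setminus S|}\le e^{-(1-8\varepsilon)\mu}$. Since $\sum_i s_i\le k\le d$, estimate (8) shows that the light indices contribute at most
$$\frac kt\,e^{-(1-8\varepsilon)\mu}\le\frac{2dm}{\varepsilon N}\,e^{-(1-8\varepsilon)\mu}\le\frac{2M}{\varepsilon}\,e^{-(1-8\varepsilon)\mu}=\frac2\varepsilon\,e^{-2\varepsilon\mu}=o(1).$$

**Heavy indices.** We claim that fewer than $h:=\lceil2/\varepsilon\rceil$ indices are heavy. If $\lambda>L^2$, then $k\le LN/d=Ld/\lambda<\varepsilon d$, so no index is heavy. If $\lambda\le L^2$ and there were $h$ heavy indices, then (b) and inclusion–exclusion would give
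$$k\ge h\varepsilon d-h^2L^3>d,$$
contradicting (7). This proves the claim.

By (a) and (7), every $i<j$ satisfies $|R_i\setminus S|\ge(1-4\varepsilon)d-k\ge11\varepsilon d$. Since $s_i\le t$, the heavy indices contribute at most
$$h\,e^{-11\varepsilon(1-3\varepsilon)\lambda}\le h\,e^{-10\varepsilon\lambda}=o(1).$$
Hence (10) is $o(1)$, as required. ∎

**Lemma 2.3.** *Whp no set of size $k$ meets all the sets $R_j^+\cup P_j$.*

*Proof.* Fix $S\subseteq[N]$ of size $k$. Let $\mathcal F_j$ be the event that the first $j$ rounds are good and that $S$ meets $R_i^+\cup P_i$ for every $i\le j$. This event is determined by the first $j$ rounds, and $\mathcal F_j\subseteq\mathcal F_{j-1}$.

By (7), at least $m-k\ge m/2$ indices $j$ have no anchor in $S$. For each such $j$, Lemma 2.2 gives
$$\mathbb P(\mathcal F_j)\le\bigl(1-\tfrac12e^{-(1-11\varepsilon)\mu}\bigr)\,\mathbb P(\mathcal F_{j-1}).$$
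Using (4) and $e^{\varepsilon\mu}\ge L^4$, we deduce that
$$\mathbb P(\mathcal F_m)\le\exp\Bigl(-\frac m4e^{-(1-11\varepsilon)\mu}\Bigr)\le\exp\Bigl(-\frac{N}{8d}e^{\varepsilon\mu}\Bigr)\le\exp\Bigl(-\frac{L^4N}{8d}\Bigr).$$
By (7), there are at most $N^k\le\exp(L^2N/d)$ choices for $S$. So whp $\mathcal F_m$ fails for all of them. The lemma follows because whp all $m$ rounds are good, by Lemma 2.1. ∎

### 2.3 Completing the proof of Theorem 1.4

Fix an outcome for which the conclusions of Lemmas 2.1 and 2.3 hold. By (d), (4) and (8), we have $|P_j|\le t+D\le2\varepsilon d$. Together with (a), this gives
$$|R_j|\le d-|P_j|\le|R_j^+|.$$
Choose $K_j$ of size $d-|P_j|$ with $R_j\subseteq K_j\subseteq R_j^+$, and set $A_j:=K_j\cup P_j$.

The sets $A_j$ have size $d$, and they pairwise intersect because they contain the sets $R_j\cup P_j$. As $A_j\subseteq R_j^+\cup P_j$, Lemma 2.3 gives $\tau(\mathcal A)\ge k+1$. This proves (i).

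By (d), an anchor of $i$ lies in $A_i$ and in at most $D-1$ other sets. By (c) and (4), a point of $X$ lies in at most $2M\le D$ sets. This proves (ii). Finally, (iii) follows from (a) and (b). ∎

## 3 Regular graphs: proof of Theorem 1.3

The upper bounds follow from (1) and estimate (13) in Section 5. For the lower bound, fix $\varepsilon$ and apply Theorem 1.4 with $N:=\lceil(1-\varepsilon)n\rceil$ and the given $d$. Assumption (3) holds for large $n$, and
$$\tau(\mathcal A)\ge(1-16\varepsilon)\min\{d,(n\log d)/d\}.\tag{11}$$

As before, take a set $B\supseteq[N]$ of size $n-m$, and join new vertices $u_1,\dots,u_m$ to the sets $A_1,\dots,A_m$. Each $u_j$ now has degree exactly $d$, and any two of them have a common neighbor. All further edges will lie inside $B$, so Lemma 1.5 will apply to the final graph. By (11), it suffices to choose these edges so that the graph is $d$-regular and has diameter two.

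### 3.1 Achieving diameter two (alteration)

We first handle pairs inside $B$. Identify $B$ with the cyclic group of order $|B|$, and put $r:=\lceil\sqrt{|B|}\,\rceil$. Join two distinct vertices if their difference is $\pm i$ or $\pm ir$ for some $i\in[r]$. Every residue has the form $ir+i'$ with $0\le i,i'\le r$, so any two vertices of $B$ are now at distance at most two. This step adds at most $4r=o(d)$ edges at each vertex.

Next we handle pairs $u_j,s$ with $s\in B\setminus A_j$. Let $\Gamma$ be the binomial random graph on $B$ with edge probability $p_B:=(1-3\varepsilon)d/n$. Say that $s$ *misses* $j$ if $s\in B\setminus A_j$ and $s$ has no $\Gamma$-neighbor in $K_j$. By (iii) and $d^2/n\ge(1-\varepsilon)\lambda$, this has probability at most
$$e^{-p_B(1-4\varepsilon)d}\le q:=e^{-(1-8\varepsilon)\lambda}.$$
Since $\mu\le\lambda$ and $N\le n\le d^2$, we have
$$mq\le\frac nd\,Mq\le de^{-2\varepsilon\mu}=o(d).\tag{12}$$
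The following lemma is proved in Section 4.2.

**Lemma 3.1.** *Whp $\Gamma$ has maximum degree at most $(1-2\varepsilon)d$, every index $j$ is missed by at most $7nq+L^2$ vertices, and every vertex misses at most $\varepsilon d/2$ indices.*

Add the edges of such a graph $\Gamma$. Then, for each $j$, distribute the vertices that miss $j$ as evenly as possible among the points of $K_j$, and join each of them to its assigned point. Every $s\in B\setminus A_j$ now has a neighbor in $A_j$. So the resulting graph $H$ has diameter at most two.

In this last step, a vertex receives at most $\varepsilon d/2$ edges on account of indices that it misses. By (ii), (iii), (4) and (12), the number of edges it receives as an assigned point is at most
$$2M\Bigl(\frac{7nq+L^2}{(1-4\varepsilon)d}+1\Bigr)\le16\,\frac nd\,Mq+4M=o(d).$$
By (ii), it also has at most $D=o(d)$ neighbors among the $u_j$. Adding up, every $v\in B$ satisfies
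$$\deg_H(v)\le(1-2\varepsilon)d+\varepsilon d/2+o(d)\le(1-\varepsilon)d.$$

### 3.2 Making the graph regular (switching)

Let $F$ be a largest set of non-edges of $H$ inside $B$ such that $H\cup F$ has maximum degree at most $d$. Call a vertex *deficient* if its degree in $H\cup F$ is less than $d$. All deficient vertices lie in $B$, and by the maximality of $F$ they are pairwise adjacent in $H\cup F$. So there are at most $d$ of them. Every other vertex of $B$ lies in at least $\varepsilon d$ edges of $F$. Since $d\ll n$, we obtain
$$|F|\ge(|B|-d)\,\varepsilon d/2>2d(d+1).$$

Suppose that some vertex is deficient. As $nd$ is even, the total deficiency is at least two. So we can choose deficient vertices $u,v$, with $u=v$ only if the degree of $u$ is at most $d-2$.

At most $2d(d+1)$ edges of $H\cup F$ meet the closed neighborhoods of $u$ and $v$ in this graph. Hence some edge $xy\in F$ avoids both of these neighborhoods. Replacing $xy$ by $ux$ and $vy$ enlarges $F$ and keeps all degrees at most $d$, a contradiction.

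Therefore $H\cup F$ is $d$-regular. It contains $H$ and is not complete, so it has diameter two. Since $\varepsilon$ was arbitrary, Theorem 1.3 follows. ∎

## 4 Deferred standard proofs: concentration estimates

We use the usual Chernoff bounds for a binomial random variable $Z$, including
$$\mathbb P(Z\ge z)\le e^{-z}\qquad\text{whenever }z\ge7\,\mathbb EZ;$$
see [11, Section 2.1].

### 4.1 The random sets: proof of Lemma 2.1

The variables $|R_j|$ and $|R_j^+|$ are binomial, with means $(1-3\varepsilon)d$ and $(1+\varepsilon)d$. So (a) fails for a given $j$ with probability $e^{-\Omega(d)}$.

If $\lambda\le L^2$, then by (9) the binomial variable $|R_i^+\cap R_j^+|$ has mean at most $2\lambda\le2L^2$. So (b) fails for a given pair with probability at most $e^{-L^3}$.

The number of sets $R_j^+$ containing a given point is binomial, with mean $mp^+\le(1+3\varepsilon)M$. So (c) fails for that point with probability $e^{-\Omega(M)}$.

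For (d), condition on $R_j$, and assume that $|R_j|\ge(1-4\varepsilon)d$. The other sets $R_i$ are disjoint from $R_j$ independently, each with probability at most $e^{-(1-7\varepsilon)\lambda}$. Since $N/d\le d$, the expected number of such sets is at most
$$me^{-(1-7\varepsilon)\mu}\le de^{-3\varepsilon\mu}=o(D).$$
So (d) fails for this $j$ with conditional probability at most $e^{-(D-1)}$.

By (4), all these probabilities are $o(N^{-2})$. A union bound completes the proof. ∎

### 4.2 Missed pairs: proof of Lemma 3.1

The degree bound follows from Chernoff's inequality, since each degree in $\Gamma$ has mean at most $(1-3\varepsilon)d$. If $\lambda>L^2$, then the expected number of pairs $(s,j)$ such that $s$ misses $j$ is at most $nmq=o(1)$, and we are done. Assume from now on that $\lambda\le L^2$.

Fix $j$. For distinct $s\in B\setminus A_j$, the events that $s$ misses $j$ depend on disjoint sets of edges. Hence the number of vertices missing $j$ is binomial with mean at most $nq$. It exceeds $7nq+L^2$ with probability at most $e^{-L^2}$.

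Now fix $s\in B$, and put $\ell:=\lceil2L\rceil$ and $z:=\lceil\varepsilon d/2\rceil$. By (iii), the union of any $\ell$ of the sets $K_j$ has at least $\ell(1-4\varepsilon)d-\ell^2L^3$ points. Since $d\le L\sqrt N$, we have $p_B\ell^2L^3=o(1)$. So $s$ misses any $\ell$ given indices with probability at most $2q^\ell$.

If $s$ misses at least $z$ indices, then there are at least $\binom z\ell$ sets of $\ell$ indices that it misses. By Markov's inequality and (12), this has probability at most
$$\frac{2\binom m\ell q^\ell}{\binom z\ell}\le2\Bigl(\frac{mq}{z-\ell}\Bigr)^\ell\le2e^{-\ell}\le2N^{-2}.$$
A union bound over $j$ and $s$ completes the proof. ∎

## 5 Upper bounds on domination numbers

The bounds in this section are known or follow directly from known results; compare [8, 9]. Caro, West and Yuster [6] proved that every connected $n$-vertex graph with minimum degree $\delta$ satisfies
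$$\gamma_c\le(1+o(1))\,\frac{n\log(\delta+1)}{\delta+1},$$
where the error term tends to zero as $\delta\to\infty$. In a graph of diameter two, every closed neighborhood is a connected dominating set. Thus such a graph satisfies $\gamma_c\le\delta+1$, and for $\delta\to\infty$ we get
$$\gamma_c\le\min\Bigl\{\delta+1,\ (1+o(1))\frac{n\log\delta}{\delta}\Bigr\}.\tag{13}$$

**Lemma 5.1.** *For every $n$-vertex graph of diameter two, each of $\gamma$, $\gamma_t$ and $\gamma_c$ is at most $(1+o(1))\sqrt{(n\log n)/2}$.*

*Proof.* By (1) it suffices to bound $\gamma_c$. Put $\delta_0:=\sqrt{(n\log n)/2}$. If $\delta\le\delta_0$, then $\gamma_c\le\delta_0+1$. Otherwise, since $(\log x)/x$ is decreasing for $x\ge e$, estimate (13) gives
$$\gamma_c\le(1+o(1))\frac{n\log\delta_0}{\delta_0}=(1+o(1))\delta_0.\qquad∎$$

## 6 Concluding remarks and open problems

Three natural questions are not answered by our arguments.

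- **Very sparse regular graphs.** A $d$-regular graph of diameter two has $d\ge\sqrt{n-1}$, so Theorem 1.3 omits only a narrow range of small degrees. Our lower bound on $d$ is needed for the union bound in Lemma 2.3.

  **Problem 6.1.** Determine the asymptotic maximum of $\gamma$ over $d$-regular $n$-vertex graphs of diameter two when $d=(c+o(1))\sqrt n$ for a constant $c>1$.

- **Triangle-free graphs with small maximum degree.** Our extremal graphs are either triangle-free or regular, and we do not know whether both properties can hold together. The triangle-free process produces a graph of diameter two whose average degree is whp $(1+o(1))\sqrt{(n\log n)/2}$, by [3, 4]. This is exactly the value in Theorem 1.1.

  **Problem 6.2.** Does the final graph of the triangle-free process whp have domination number $(1+o(1))\sqrt{(n\log n)/2}$?

- **Lower-order terms.** We have made no attempt to optimize the error in Theorem 1.1.

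  **Problem 6.3.** Let $g(n)$ be the largest domination number of an $n$-vertex graph of diameter two. Determine the order of magnitude of $g(n)^2/n-\frac12\log n$.
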